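\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{subsection}

\newcommand{\A}{\mathbb{A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\sq}{\mathsf{q}}
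\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Ad}{\mathrm{Ad}}

\begin{document}

\title{An unweighted nonabelian trace formula for $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/F$ be any Galois extension of number fields and let $n\geq 2$. To every test function $f$ on $\GL_n(\A_E)^1$ we attach a rapidly decreasing function that acts as $f$ does on the $\Gal(E/F)$-invariant cuspidal representations and annihilates the rest of the automorphic spectrum. This gives an absolutely convergent, purely geometric expansion for the trace of $f$ on the invariant cuspidal spectrum. Getz and Herman obtained a weighted formula for $n=2$ in the everywhere unramified case. Along the way we prove a Paley--Wiener theorem for the cuspidal spectrum of $\GL_n$.
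\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $E/F$ be a Galois extension of number fields with group $\Gamma$. Langlands functoriality predicts that automorphic representations of $\GL_n(\A_F)$ lift to $\GL_n(\A_E)$, and it describes the image of the lifting in terms of $\Gamma$-invariance. For cyclic $\Gamma$ the twisted trace formula sees exactly the invariant representations, and this is the starting point of the proof of cyclic base change \cite{AC}. A similar approach to a nonsolvable extension needs a trace formula that sees only the representations fixed by several automorphisms at once.

Getz and Herman \cite{GH} gave the first formula of this kind. It treats everywhere unramified representations of $\GL_2$, and it counts each of them with a weight involving a special value of an $L$-function. Here we prove a formula for every $n$, every $E/F$ and every test function, in which each invariant cuspidal representation has weight one.

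\subsection{The trace formula}

Let $n\geq2$, let $G:=\GL_n$ over $E$, and let $\A:=\A_E$. We have $G(\A)=Z_+\times G(\A)^1$, where $Z_+$ is the diagonal copy of $\RR_{>0}$ in the center of $G(E_\infty)$ and $G(\A)^1$ is the kernel of $|\det|$. We identify $G(\A)^1$ with $Z_+\backslash G(\A)$. Let $[G]:=G(E)\backslash G(\A)^1$, and let $R$ be the regular representation of $G(\A)$ on $L^2([G])$.

Let $K=\prod_wK_w$ be the standard maximal compact subgroup of $G(\A)$. Fix a principal congruence subgroup $K_0\leq G(\widehat{\OO}_E)$ whose level is an arbitrary positive integer. Let $S$ consist of the infinite places and the places dividing this integer or the absolute discriminant of $E$. Both $K_0$ and $S$ are stable under $\Gamma$.

Let $\cC$ be the Fr\'echet space of smooth bi-$K_0$-invariant functions on $G(\A)^1$ all of whose two-sided derivatives are integrable. Every element of $C_c^\infty(G(\A)^1)$ lies in $\cC$ for a suitable $K_0$. Let $\cS\subset\cC$ be the space of functions whose derivatives are rapidly decreasing with respect to the adelic height (see \S\ref{ssec-heights}).

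For a conjugacy class $\mathfrak{o}$ of $G(E)$ let $J_{\mathfrak{o}}$ be the corresponding term on the geometric side of Arthur's noninvariant trace formula, as defined in \cite{FL}. For regular elliptic $\mathfrak{o}$ it is a volume times an orbital integral. We use the following case of the main result of \cite{FL}:

\begin{thm}[Finis--Lapid] \label{thm-tf}
The sum $\sum_{\mathfrak{o}}|J_{\mathfrak{o}}(h)|$ is a continuous seminorm on $\cC$. For $h\in\cC$ there is a polynomial $J^T(h)$ in the truncation parameter $T$, equal to $\sum_{\mathfrak{o}}J_{\mathfrak{o}}(h)$ at a certain point $T_0$, such that
$$
\int_{[G]_{\leq T}}\sum_{\gamma\in G(E)}h(x^{-1}\gamma x)\,dx-J^T(h)\longrightarrow0
$$
as $T\to\infty$ along any ray in the open positive chamber.
\end{thm}

\noindent Here the $[G]_{\leq T}$ are Arthur's truncated domains, which exhaust $[G]$ along such a ray.

\subsection{The main theorem}

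By a \textbf{cuspidal representation} we mean an irreducible closed subrepresentation $\Pi$ of $L^2_{\mathrm{cusp}}([G])$ with $\Pi^{K_0}\neq0$. Let $\pr_\Pi$ be the orthogonal projection onto $\Pi$, and put
$$
r(\Pi):=\mathrm{Res}_{s=1}L^S(s,\Pi\times\Pi^\vee)>0.
$$
We call $\Pi$ \textbf{invariant} if ${}^\tau\Pi\cong\Pi$ for all $\tau\in\Gamma$, and we let $\pr_\Gamma$ be the sum of the $\pr_\Pi$ over the invariant $\Pi$.

In \S\ref{sec-V} we define a linear map $\cV$ from smoothing operators on $L^2([G])^{K_0}$ to $\cS$, and unramified Hecke operators $D_X$. Both are given by formulas in which no automorphic representation appears. They have the following property:

\begin{thm} \label{thm-main}
Let $f\in\cC$. The limit and the integral in
\begin{align} \label{Vf}
V_f:=\int_0^\infty\lim_{X\to\infty}\cV\big(R(f*e^{-tD_X})\big)\,dt
\end{align}
converge in $\cS$. The map $f\mapsto V_f$ is linear and continuous, and on all of $L^2([G])$ one has
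\begin{align} \label{op-id}
R(V_f)=R(f)\,\pr_\Gamma.
\end{align}
Moreover
\begin{align} \label{ntf}
\sum_{\Pi\ \mathrm{invariant}}\tr\Pi(f)=\sum_{\mathfrak{o}}J_{\mathfrak{o}}(V_f),
\end{align}
and both sums converge absolutely.
\end{thm}

In \cite[Theorem 1.2]{GH} one has $n=2$, the group $\Gamma$ is generated by an involution and an element $\tau$ of odd order, the extension is everywhere unramified and split at infinity, and the representations are spherical at every place. Each representation is weighted by a unitary period, and the other side of the formula retains the residual and continuous spectral terms. Theorem \ref{thm-main} removes the hypotheses, the weight and these extra terms. We state it over $E$, whereas \cite{GH} ends by descending to the fixed field of $\tau$ through cyclic base change.

Other nonabelian trace formulas have appeared since. Getz studied four-variable kernels on $\GL_2$ with this aim \cite{G2}, and proved a formula for quaternion division algebras and groups with two generators \cite[Theorem 1.3]{G3}. That formula detects invariance up to a twist, and is weighted by residues of Rankin--Selberg $L$-functions. Parab \cite{Pa} gave a conditional formula for sums of such residues over invariant representations of $\GL_n$ unramified at all finite places.

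If one accepts such residues as weights, then the limit and the integral in \eqref{Vf} can be dropped. Let $\theta_\tau$ be the operator $(\theta_\tau v)(g):=v(\tau^{-1}(g))$ on $L^2([G])$.

\begin{thm} \label{thm-closed}
Let $\tau_1,\dots,\tau_k$ generate $\Gamma$ and satisfy $\tau_k\cdots\tau_1=1$. Given $f_0\in\cC$, put $f_i:=\cV(\theta_{\tau_i}R(f_{i-1}))\in\cS$. Then a cuspidal representation $\Pi$ satisfies $\Pi(f_k)=r(\Pi)^k\,\Pi(f_0)$ if it is invariant, and $\Pi(f_k)=0$ otherwise.
\end{thm}

Behind Theorem \ref{thm-main} is a description of all operators with cuspidal image that come from test functions. Let $\Delta:=1-\sum_iY_i^2$, where the $Y_i$ form a basis of the Lie algebra of $G(E_\infty)\cap G(\A)^1$.

\begin{thm} \label{thm-PW}
For each cuspidal representation $\Pi$ let $A_\Pi$ be a bounded operator on $\Pi^{K_0}$, and assume that
\begin{align} \label{PW-cond}
\sup_\Pi\|\Delta^dA_\Pi\Delta^d\|<\infty\quad\textrm{for all }d\geq0.
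\end{align}
Then there is an $h\in\cS$, depending linearly and continuously on $(A_\Pi)$, that acts on $\Pi^{K_0}$ by $A_\Pi$ for every $\Pi$ and annihilates the orthogonal complement of $L^2_{\mathrm{cusp}}([G])$.
\end{thm}

Condition \eqref{PW-cond} is also necessary, since the family $(\Pi(h))$ satisfies it for every $h\in\cC$. The theorem lets one replace the invariant representations in \eqref{op-id} by any set of cuspidal representations.

Test functions with cuspidal image were constructed by Lindenstrauss and Venkatesh \cite{LV}. Beuzart-Plessis, Liu, Zhang and Zhu \cite{BLZZ} showed how to isolate one cuspidal representation, using functions that remain compactly supported at the finite places. To keep infinitely many representations, each with weight one, we need polynomial bounds on the isolating functions. We obtain these from a different construction.

\begin{rem}
One cannot replace $\cS$ by $C_c^\infty(G(\A)^1)$ in Theorem \ref{thm-main}, even for compactly supported $f$ (Proposition \ref{prop-compact}). Nor does \eqref{op-id} extend to all reductive groups, even for trivial $\Gamma$. Indeed, some representations of $G_2$ occur in both the residual and the cuspidal spectrum \cite{GGJ}, and no test function can tell the two copies apart. An unweighted formula does hold for division algebras (Theorem \ref{thm-div}).
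\end{rem}

\subsection{Possible applications}

The goal set out in \cite{G1} and \cite{GH} is to compare a nonabelian trace formula with the trace formula over $F$. We do not make this comparison, and we prove no new case of base change. We can, however, remove one obstacle that is pointed out in \cite[\S1.3]{GH}.

A cuspidal automorphic representation $\pi$ of $\GL_n(\A_F)^1$ has a base change $\pi_E$, defined place by place. It is unitary and isomorphic to its conjugates, but is not known to be automorphic. To extract its automorphy from a comparison one must know that the test function does not annihilate $\pi_E$. This was left open for the function of \cite{GH}. The following variant of $V_f$ acts on every $\pi_E$ exactly as $f$ does.

\begin{thm} \label{thm-neutral}
For every $f\in\cC$ there is an $f^\natural\in f+\cS$ with the following two properties.
\begin{enumerate}
\item One has $\Pi(f^\natural)=0$ for every cuspidal representation $\Pi$ that is not invariant.
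\item One has $\Sigma(f^\natural)=\Sigma(f)$ for every irreducible unitary representation $\Sigma$ of $G(\A)^1$, automorphic or not, that is isomorphic to all its $\Gamma$-conjugates.
\end{enumerate}
\end{thm}

\subsection{Outline}

We fix measures and norms in \S\ref{sec-measures}. In \S\ref{sec-Whitt} we write the Petersson product as a rapidly convergent integral of Whittaker functions.

The main step is \S\ref{sec-test}, where this integral is converted into a test function whose convolution operator has rank one. Outside $S$ we use the idea of \cite{GH} that the values of a Whittaker function are Hecke eigenvalues. At the places in $S$ we use instead an operator built from Fourier transforms on the mirabolic subgroup. It is this operator that allows arbitrary ramification and arbitrary archimedean type.

In \S\ref{sec-V} we define $\cV$ and $D_X$ and prove the theorems above. Division algebras and compact support are discussed in \S\ref{sec-compl}.

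\section{Measures and norms} \label{sec-measures}

\subsection{Haar measures}

Let $M\leq G$ be the diagonal torus, let $U$ be the group of upper triangular unipotent matrices, and let $\delta$ be the modulus character of $MU$. At finite places we give $U(\OO_{E_w})$ and $M(\OO_{E_w})$ measure $1$, and at all places we give $K_w$ measure $1$. We normalize the measure on $U(E_\infty)$ so that $U(E)\backslash U(\A)$ has measure $1$, and we fix any Haar measure on $M(E_\infty)$. On $G(\A)$ we take $dg=\delta(t)^{-1}du\,dt\,dk$ for $g=utk$, and we write $dg$ as a product of measures on $Z_+$ and $G(\A)^1$.

The letter $B$ denotes a positive constant that may change from line to line. It depends only on $E$, $n$ and $K_0$. Implied constants may also depend on fixed auxiliary functions, on differential operators, and on exponents such as $N$ and $d$.

\subsection{Heights} \label{ssec-heights}

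For finite $w$ let $\|g\|_w$ be the largest absolute value of an entry of $g$ or $g^{-1}$. For infinite $w$ let it be the larger of the operator norms of $g$ and $g^{-1}$, raised to the power $[E_w:\RR]$. The height $\|g\|:=\prod_w\|g\|_w\geq1$ is submultiplicative and bi-$K$-invariant. Sets of bounded height are relatively compact, and $\|g\|^{-B}$ is integrable for some $B$. Taking determinants gives
\begin{align} \label{zg}
\|z\|\leq\|zg\|\quad\textrm{and}\quad\|g\|\leq\|zg\|^2\qquad(z\in Z_+,\ g\in G(\A)^1).
\end{align}

Let $\cR$ be the Fr\'echet space of smooth right $K_0$-invariant functions $h$ on $G(\A)$ for which the seminorms
$$
\sup_g\|g\|^N|Yh(g)|
$$
are finite. Here $N\geq0$ and $Y$ is a left invariant differential operator. The same seminorms define $\cS$ among the smooth bi-$K_0$-invariant functions on $G(\A)^1$. A right invariant differential operator is a combination of left invariant ones with coefficients of polynomial growth, so $\cS$ embeds continuously in $\cC$. By the Arzel\`a--Ascoli theorem, a bounded sequence in $\cR$ or $\cS$ that converges pointwise converges in that space.

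\subsection{Sobolev norms}

Let $\cH:=L^2([G])^{K_0}$. We extend operators on $\cH$ by zero on its orthogonal complement. Inner products are linear in the first variable. The operator $\Delta\geq1$ is essentially self-adjoint on the space $\cH^\infty$ of smooth vectors, and the norms $\|v\|_d:=\|\Delta^dv\|$ define the topology of $\cH^\infty$ \cite{Ne}. For $d\in\ZZ$ let $\cH^d$ be the corresponding completion.

We recall two standard consequences of the Sobolev lemma and reduction theory (see \cite[\S I.2]{MW}). For some $d$ one has
\begin{align} \label{sob}
|v(g)|\ll\|g\|^B\|v\|_d\qquad(v\in\cH^\infty),
\end{align}
and $|v(g)|\ll\|v\|_d$ if $v$ is cuspidal. By the second bound, a negative power of $\Delta$ is of trace class on the cuspidal part of $\cH$. Thus, if $\nu(\Pi)$ is the least eigenvalue of $\Delta$ on $\Pi^{K_0}$, then
\begin{align} \label{count}
\sum_\Pi\nu(\Pi)^{-B}<\infty.
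\end{align}

Each element of the center of the enveloping algebra acts on an eigenvector for $\nu(\Pi)$ by a scalar that is polynomially bounded in $\nu(\Pi)$. Hence the infinitesimal character of $\Pi$ has size $O(\nu(\Pi)^B)$. The arithmetic conductor of $\Pi$ is bounded in terms of $K_0$. The analytic conductor therefore satisfies
\begin{align} \label{cond}
C(\Pi)\ll\nu(\Pi)^B.
\end{align}

\section{Whittaker functions} \label{sec-Whitt}

\subsection{Generalities}

Let $\psi$ be the standard character of $\QQ\backslash\A_\QQ$ composed with the trace; it is unramified outside $S$. For $\epsilon\in\{0,1\}^{n-1}$ and $u\in U(\A)$ put $\psi_\epsilon(u):=\psi(\sum_j\epsilon_ju_{j,j+1})$. For a continuous function $v$ on $[G]$ put
$$
W^\epsilon_v(g):=\int_{U(E)\backslash U(\A)}v(ug)\overline{\psi}_\epsilon(u)\,du.
$$
We omit $\epsilon$ from the notation when $\epsilon=(1,\dots,1)$.

Let $e_j$ be the $j$th standard row vector. We embed $\GL_j$ in the upper left corner of $G$, and we let $P_j\leq\GL_j$ be the stabilizer of $e_j$. Put $P:=P_n$. For a column vector $x$ of length $j$, let $\bu_j(x)\in U$ be the identity matrix with $x$ inserted above the diagonal in column $j+1$. Every element of $P_{j+1}$ is uniquely of the form $\bu_j(x)a$ with $a\in\GL_j$.

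The next lemma adapts the argument of \cite{PS}.

\begin{lem} \label{lem-unique}
Let $v$ be a continuous function on $[G]$. If $W_v^\epsilon$ vanishes on $P(E_S)G(\A^S)$ for every $\epsilon$, then $v=0$.
\end{lem}

\begin{proof}
We claim that a continuous function $\xi$ on $P_j(E)\backslash P_j(\A)$ is zero if its coefficients for all $\epsilon\in\{0,1\}^{j-1}$ vanish identically. This is trivial for $j=1$. To pass from $j$ to $j+1$, put
$$
\xi_i(p):=\int_{E^j\backslash\A^j}\xi(\bu_j(x)p)\overline{\psi}(ix_j)\,dx\qquad(i\in\{0,1\}).
$$
For fixed $p\in P_{j+1}(\A)$ the function $p'\mapsto\xi_i(p'p)$ on $P_j(\A)$ is left $P_j(E)$-invariant and has vanishing coefficients. So $\xi_i=0$ by induction. Since $\GL_j(E)$ is transitive on $E^j-0$, every Fourier coefficient of $x\mapsto\xi(\bu_j(x)p)$ has the form $\xi_i(\gamma p)$ with $\gamma\in\GL_j(E)$. This proves the claim.

Applying the claim to the right translates of $v$ by $G(\A^S)$, we see that $v$ vanishes on $G(E)G(\A^S)$. This set is dense in $G(\A)$ by weak approximation.
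\end{proof}

\subsection{Shintani's formula}

Let $m=(m_w)_{w\notin S}$ be a family of vectors in $\ZZ^n$, almost all zero, and let $\varpi^m\in M(\A^S)$ be the corresponding diagonal matrix of powers of uniformizers. We call $m$ \textbf{dominant} if each $m_w$ is nonincreasing. We write $m\geq0$ if in addition all entries are nonnegative, and we then put $\N m:=|\det\varpi^m|^{-1}$.

For dominant $m$ let $\TT_m\in C_c^\infty(G(\A^S)//K^S)$ be the function whose Satake transform is the product of the Schur functions $s_{m_w}$. Put $\TT_m:=0$ for all other $m$. Following \cite{GH}, define
$$
\W_x:=\psi(u)\delta^{1/2}(\varpi^m)\TT_m\qquad\textrm{for }x=u\varpi^mk\in U(\A^S)\varpi^mK^S.
$$

\begin{lem} \label{lem-Shintani}
Let $W$ be a right $K^S$-invariant function on $G(\A^S)$ with $W(ux)=\psi(u)W(x)$ for $u\in U(\A^S)$. Then
$$
W(x)=\int_{G(\A^S)}\W_x(g)W(g)\,dg.
$$
Moreover $\sup|\TT_m|\leq\|\TT_m\|_{L^1}\leq\|\varpi^m\|^B$, and $\|g\|\leq\|\varpi^m\|^B$ on the support of $\TT_m$.
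\end{lem}

\begin{proof}
We may take $x=\varpi^m$. Both sides vanish unless $m$ is dominant. Each side is then a finite linear combination, with coefficients independent of $W$, of the values $W(\varpi^{m'})$ with $m'$ dominant. By Shintani's formula \cite{Shi}, the normalized Hecke eigenfunction with Satake parameters $(\alpha_w)$ takes the value $\delta^{1/2}(\varpi^{m'})\prod_ws_{m'_w}(\alpha_w)$ at $\varpi^{m'}$. So the two sides agree for all these eigenfunctions. Since the Schur functions are linearly independent, they agree for all $W$.

For the bounds it is enough to consider one place $w$ with $m_w\neq0$. Let $q$ be the order of the residue field and write $\|\varpi^{m_w}\|=q^l$, so that $l\geq1$. After a translation by the central element $\varpi^l$ we have a partition of size at most $2nl$. The Jacobi--Trudi identity expresses its Schur function as a signed sum of at most $n!$ products of complete symmetric functions, each product having degree at most $2nl$. The complete symmetric function of degree $i$ corresponds to $q^{-i(n-1)/2}$ times the characteristic function of the integral matrices whose determinant has valuation $i$. This set has measure at most $q^{2ni}$, and its elements have height at most $q^i$. Thus $B=5n^2$ suffices.
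\end{proof}

\subsection{Rankin--Selberg estimates} \label{ssec-RS}

Let $\sigma$ and $\sigma'$ be unitary cuspidal automorphic representations of general linear groups of rank at most $n$, unramified outside $S$. The Dirichlet series and the Euler product of $L^S(s,\sigma\times\sigma'^\vee)$ converge absolutely for $\mathrm{Re}(s)>1$. At $s=1$ this function has a simple pole if $\sigma\cong\sigma'$, and is otherwise finite and nonzero \cite{JS}, \cite{Shd}. If the central characters are trivial on $\RR_{>0}$, then there is no other pole, and for $N\geq0$ one has
\begin{align} \label{convex}
L^S(s,\sigma\times\sigma'^\vee)\ll\big(C(\sigma)C(\sigma')(2+|s|)\big)^{B(N+1)}
\end{align}
in the region $\mathrm{Re}(s)\geq-N$, $|s-1|\geq\frac12$ (see \cite[\S1]{Br}).

Write $\lambda_\Pi$ for the character by which $C_c^\infty(G(\A^S)//K^S)$ acts on $\Pi^{K^S}$. Cauchy's identity for Schur functions gives
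\begin{align} \label{Cauchy}
\sum_{m\geq0}\lambda_{\Pi'}(\TT_m)\overline{\lambda_\Pi(\TT_m)}\,\N m^{-s}=L^S(s,\Pi'\times\Pi^\vee).
\end{align}
Fix a nonnegative $\omega\in C_c^\infty(\RR_{>0})$ with $\int_{Z_+}\omega(|\det z|)\,dz=1$. For $X\geq1$ put
$$
\HH_{\Pi,X}:=\sum_{m\geq0}\omega(\N m/X)\overline{\lambda_\Pi(\TT_m)}\,\TT_m.
$$
We have $|\lambda_\Pi(\TT_m)|\leq\|\TT_m\|_{L^1}$ and $\|\varpi^m\|\leq\N m$. Thus Lemma \ref{lem-Shintani} gives
\begin{align} \label{H-norm}
\int_{G(\A^S)}|\HH_{\Pi,X}(g)|\,\|g\|^Ndg\ll X^{B(N+1)}.
\end{align}
If $\varpi^m$ is central then $|\lambda_\Pi(\TT_m)|=1$, and $\N m$ is the $n$th power of the norm of an ideal. Keeping only these terms, we obtain
\begin{align} \label{H-lower}
\lambda_\Pi(\HH_{\Pi,X})\gg X^{1/n}
\end{align}
once $X$ exceeds a constant independent of $\Pi$. The following lemma is essentially due to Brumley \cite{Br}.

\begin{lem} \label{lem-RS}
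For cuspidal representations $\Pi$ and $\Pi'$ one has
$$
\lambda_{\Pi'}(\HH_{\Pi,X})=\mathbf{1}_{\Pi=\Pi'}\,r(\Pi)X\int_0^\infty\omega(y)\,dy+O\big((C(\Pi)C(\Pi'))^BX^{1/(2n)}\big).
$$
Moreover $r(\Pi)\gg\nu(\Pi)^{-B}$.
\end{lem}

\begin{proof}
For the first assertion apply Mellin inversion to \eqref{Cauchy}, move the contour to $\mathrm{Re}(s)=1/(2n)$, and use \eqref{convex}. For the second, take $\Pi'=\Pi$ and let $X$ be a large constant times a large fixed power of $\nu(\Pi)$. By \eqref{cond} the error term is then at most half the lower bound in \eqref{H-lower}. Hence $r(\Pi)\gg X^{-1}$.
\end{proof}

\subsection{The Petersson product}

Fix a real even Schwartz function $\Phi=\Phi_\infty\otimes\mathbf{1}_{\widehat{\OO}_E^n}$ on $\A^n$ with $\Phi(0)=0$ and $\widehat{\Phi}(0)=1$. The Fourier transform is taken with respect to $\psi$ and the self-dual measure. Poisson summation gives
\begin{align} \label{Poisson}
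|\det g|\sum_{y\in E^n-0}\Phi(yg)-\sum_{y\in E^n-0}\widehat{\Phi}(y\,{}^tg^{-1})=1.
\end{align}
Put $\eta:=\eta_1-\eta_2$, where
$$
\eta_1(g):=\omega(|\det g|)\,|\det g|\,\Phi(e_ng),\qquad\eta_2(g):=\omega(|\det g|)\,\widehat{\Phi}(e_1{}^tg^{-1}).
$$
These functions are real, left $U(\A)$-invariant and right $K_0$-invariant.

\begin{lem} \label{lem-decay}
For every $N$ and every left invariant differential operator $Y$ there is a $d$ such that
$$
|Y(\overline{W}_\varphi\,\eta_i)(utk)|\ll\|t\|^{-N}\|\varphi\|_d
$$
for $i\in\{1,2\}$, $\varphi\in\cH^\infty$ and $(u,t,k)\in U(\A)\times M(\A)\times K$.
\end{lem}

\begin{proof}
The left side is independent of $u$. Derivatives of $\eta_i$ are sums of functions of the same shape, with other choices of $\omega$ and of the Schwartz function, and $K$ acts equicontinuously on $\cH^\infty$. It is therefore enough to treat $Y=1$ and $k=1$.

For an idele $x$ put $H(x):=\prod_w\max(1,|x|_w)$, and write $\alpha_j:=t_j/t_{j+1}$. By $K_0$-invariance, $W_\varphi(t)=0$ unless $|\alpha_j|_w\leq c_w$ for all finite $w$, where the $c_w$ are constants equal to $1$ outside $S$. At an infinite place, differentiating $\varphi$ along an element $y\in E_w$ of the $j$th simple root space multiplies $W_\varphi(t)$ by $d\psi_w(\alpha_jy)$. Combined with \eqref{sob}, this shows that for every $N'$ there is a $d$ with
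$$
|W_\varphi(t)|\ll\|t\|^B\prod_jH(\alpha_j)^{-N'}\|\varphi\|_d.
$$
Here $B$ is independent of $N'$. Also $|\Phi(e_nt)|\ll H(t_n)^{-N'}$.

For $i=1$ it remains to bound $\|t\|$ by a power of $\Lambda:=H(t_n)\prod_jH(\alpha_j)$ when $|\det t|\asymp1$. We have $|t_j|\leq H(t_j)\leq\Lambda$ for every $j$. Hence $|t_j|\gg\Lambda^{1-n}$, and $H(t_j^{-1})=H(t_j)/|t_j|\ll\Lambda^n$. Thus
$$
\|t\|\leq\prod_jH(t_j)H(t_j^{-1})\ll\Lambda^{n(n+1)}.
$$
For $i=2$ we argue in the same way, with $(t_n^{-1},\dots,t_1^{-1})$ in place of $(t_1,\dots,t_n)$.
\end{proof}

The following is a form of the approximate functional equation. For classical modular forms, formulas of this type appear in \cite{Nel}.

\begin{prop} \label{prop-Pet}
If $v,\varphi\in\cH^\infty$ and at least one of them is cuspidal, then
$$
\langle v,\varphi\rangle=\int_{U(\A)\backslash G(\A)}W_v(g)\overline{W}_\varphi(g)\eta(g)\,dg.
$$
\end{prop}

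\begin{proof}
Since $\eta$ is real we may assume that $\varphi$ is cuspidal. By \eqref{sob} and Lemma \ref{lem-decay}, each $v\overline{W}_\varphi\eta_i$ is integrable on $U(E)\backslash G(\A)$. So the right side equals
\begin{align} \label{fold}
\int_{G(E)\backslash G(\A)}v(g)\sum_{\gamma\in U(E)\backslash G(E)}\overline{W}_\varphi(\gamma g)\big(\eta_1(\gamma g)-\eta_2(\gamma g)\big)\,dg.
\end{align}
Let $P':=\{g\in G:e_1{}^tg^{-1}=e_1\}$. We have
$$
\varphi(g)=\sum_{\gamma\in U(E)\backslash P(E)}W_\varphi(\gamma g)=\sum_{\gamma\in U(E)\backslash P'(E)}W_\varphi(\gamma g).
$$
The first equality is the Whittaker expansion \cite{Sha}, \cite{PS}. The second follows from it by applying the automorphism $g\mapsto w_0\,{}^tg^{-1}w_0^{-1}$, with $w_0$ antidiagonal of alternating signs. This automorphism preserves $(U,\psi)$ and interchanges $P$ and $P'$.

The maps $\gamma\mapsto e_n\gamma$ and $\gamma\mapsto e_1{}^t\gamma^{-1}$ identify $P(E)\backslash G(E)$ and $P'(E)\backslash G(E)$ with $E^n-0$. Summing in stages and using \eqref{Poisson}, we find that the inner sum in \eqref{fold} is $\overline{\varphi}(g)\omega(|\det g|)$. The proposition follows from the normalization of $\omega$.
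\end{proof}

We also need the formula of Jacquet and Shalika for the norm of a cusp form (\cite[I, \S4]{JS}; see also \cite[Proposition 3.1]{Zh}). There is a constant $\kappa_0>0$, depending only on $E$, $n$, $S$ and the measures, such that
\begin{align} \label{JS}
\|\xi\|^2=\kappa_0\,r(\Pi)\int_{U(E_S)\backslash P(E_S)}|W_\xi(p)|^2dp
\end{align}
for every cuspidal representation $\Pi$ and every $K$-finite $\xi\in\Pi^{K^S}$. Here $dp$ is a fixed right invariant measure.

\section{Test functions of rank one} \label{sec-test}

\subsection{The functions $\sq_\varphi$}

Fix $c_\infty\in C_c^\infty(U(E_\infty))$ with integral $1$. Define a function $c$ on $G(E_S)$ by
$$
c(utk):=c_\infty(u)\prod_{w\in S,\ w\nmid\infty}\delta(t_w)^{-1}\qquad(u\in U(E_\infty),\ t\in M(E_S),\ k\in K_S),
$$
and by $c:=0$ outside $U(E_\infty)M(E_S)K_S$. For finite $w$ the group $U(E_w)\cap t_wK_wt_w^{-1}$ has measure $\delta(t_w)$. Therefore
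\begin{align} \label{cutoff}
\int_{U(E_S)}c(ug)\,du=1\qquad(g\in G(E_S)).
\end{align}
The Gram--Schmidt formulas show that every derivative of $c$ has polynomial growth in $\|g\|$. On the support of $c$ one has $\|utk\|\asymp\|t\|$.

For $\varphi\in\cH^\infty$ define
\begin{align} \label{q-def}
\sq_\varphi(g_Sg^S):=c(g_S)\sum_m\delta^{-1/2}(\varpi^m)\,(\overline{W}_\varphi\eta)(g_S\varpi^m)\,\TT_m(g^S).
\end{align}
This function is bi-$K^S$-invariant and commutes with $C_c^\infty(G(\A^S)//K^S)$ under convolution.

\begin{lem} \label{lem-q}
The conjugate linear map $\varphi\mapsto\sq_\varphi$ is continuous from $\cH^\infty$ to $\cR$. If $v,\varphi\in\cH^\infty$ and one of them is cuspidal, then
$$
W_{R(\sq_\varphi)v}(1)=\langle v,\varphi\rangle.
$$
\end{lem}

\begin{proof}
By Lemmas \ref{lem-Shintani} and \ref{lem-decay}, a given derivative of the $m$th term of \eqref{q-def} is $O(\|g_S\|^{-N}\|\varpi^m\|^{-N}\|\varphi\|_d)$, for any $N$ and a suitable $d$. That term vanishes unless $\|g^S\|\leq\|\varpi^m\|^B$. Since $\sum_m\|\varpi^m\|^{-N}$ converges for large $N$, the first assertion follows.

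Next, $W_{R(\sq_\varphi)v}(1)=\int\sq_\varphi(g)W_v(g)\,dg$, and the integral converges absolutely by \eqref{sob}. By Lemma \ref{lem-Shintani} it equals
$$
\int_{G(E_S)}c(g_S)\sum_m\delta^{-1}(\varpi^m)\,(W_v\overline{W}_\varphi\eta)(g_S\varpi^m)\,dg_S.
$$
By \eqref{cutoff} this is the integral in Proposition \ref{prop-Pet}.
\end{proof}

\subsection{An operator at the places in $S$}

Lemma \ref{lem-q} controls one value of one Fourier coefficient of $R(\sq_\varphi)v$. We now modify $\sq_\varphi$ so that this value determines all the coefficients on $P(E_S)$.

Let $1\leq j\leq n-1$. For a row vector $y\in E_S^{j-1}\times E_S^\times$, let $\bm_j(y)\in\GL_j(E_S)$ be the identity matrix with its $j$th row replaced by $y$. Fix $b_j\in C_c^\infty(E_S^{j-1}\times E_S^\times)$ with $b_j(e_j)=1$, and extend it by zero to $E_S^j$. Write $(L(a)h)(g):=h(a^{-1}g)$. For $h\in\cR$ put
\begin{align} \label{k-def}
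\sk_jh:=\int_{E_S^j}L(\bu_j(x))\left(\int_{E_S^j}b_j(y)\overline{\psi}(yx)L(\bm_j(y)^{-1})h\,dy\right)dx,
\end{align}
where the measures are self-dual. Let $\sk:=\sk_{n-1}\cdots\sk_1$.

Define functions $\beta_j$ on $P_j(E_S)$ by $\beta_1:=1$ and
$$
\beta_{j+1}(\bu_j(x)a):=\psi(x_j)\,b_j(e_ja)\,\beta_j\big(a\,\bm_j(e_ja)^{-1}\big)\qquad(a\in\GL_j(E_S)).
$$
The right side is read as zero when $b_j(e_ja)=0$. Put $\beta:=\beta_n$. Thus
$$
\beta\big(u\,\bm_1(y_1)\cdots\bm_{n-1}(y_{n-1})\big)=\psi(u)\prod_jb_j(y_j)\qquad(u\in U(E_S)),
$$
and $\beta$ vanishes on all other elements. In particular
$$
\kappa:=\kappa_0\int_{U(E_S)\backslash P(E_S)}|\beta(p)|^2dp
$$
is finite and positive.

\begin{lem} \label{lem-k}
Each $\sk_j$ is a continuous operator on $\cR$. Let $\ell$ be a continuous linear form on $\cR$ such that $\ell\circ L(u)=\psi_\epsilon(u)\ell$ for $u\in U(E_S)$. Then
$$
\ell(L(p)\sk h)=\epsilon_1\cdots\epsilon_{n-1}\,\beta(p)\,\ell(h)\qquad(p\in P(E_S),\ h\in\cR).
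$$
\end{lem}

\begin{proof}
Let $I_x\in\cR$ be the inner integral in \eqref{k-def}. Thus $x\mapsto I_x(g)$ is the Fourier transform of $y\mapsto b_j(y)h(\bm_j(y)g)$. Integration by parts at the infinite places gives
$$
|I_x(g)|\ll(1+|x_\infty|)^{-N}\|g\|^{-N}
$$
for every $N$, where the implied constant is a continuous seminorm of $h$.

At a finite place $w\in S$, the function $y\mapsto b_j(y)h(\bm_j(y)g)$ is invariant under translation by vectors of norm at most a constant times $\|g\|^{-2}$. This is because $h$ is right $K_0$-invariant. So $I_x(g)=0$ unless $|x|_w\ll\|g\|^2$.

The same estimates apply to $Yh$ for every left invariant differential operator $Y$. Hence every seminorm of $I_x$ is $O(\|\bu_j(x)\|^{-N})$ for every $N$, with the same kind of implied constant. The operator $L(\bu_j(x))$ increases a given seminorm by at most a fixed power of $\|\bu_j(x)\|$. Therefore the outer integral converges absolutely in $\cR$, and $\sk_j$ is continuous.

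Now let $a\in\GL_j(E_S)$. Since $a\bu_j(x)a^{-1}=\bu_j(ax)$, we have
$$
\ell(L(a)\sk_jh)=\int_{E_S^j}\psi(\epsilon_je_jax)\left(\int_{E_S^j}\overline{\psi}(yx)\,b_j(y)\,\ell\big(L(a\bm_j(y)^{-1})h\big)\,dy\right)dx.
$$
The inner integral is the Fourier transform of a continuous compactly supported function, and we have just seen that it is integrable in $x$. We apply Fourier inversion. Since $b_j(0)=0$, the result is
$$
\ell(L(a)\sk_jh)=\epsilon_j\,b_j(e_ja)\,\ell\big(L(a\bm_j(e_ja)^{-1})h\big).
$$
The matrix $a\bm_j(e_ja)^{-1}$ lies in $P_j(E_S)$. By induction on $j$ we obtain
$$
\ell(L(p)\sk_j\cdots\sk_1h)=\epsilon_1\cdots\epsilon_j\,\beta_{j+1}(p)\,\ell(h)\qquad(p\in P_{j+1}(E_S)).
$$
The case $j=n-1$ is the lemma.
\end{proof}

\subsection{The functions $\sQ_\varphi$}

Put $\sQ_\varphi:=\sk\sq_\varphi$. By Lemmas \ref{lem-q} and \ref{lem-k}, the map $\varphi\mapsto\sQ_\varphi$ is continuous from $\cH^\infty$ to $\cR$.

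\begin{prop} \label{prop-rank}
For every cuspidal representation $\Pi$ there is a vector $\xi_\Pi\in\Pi$ with $\|\xi_\Pi\|^2=\kappa\,r(\Pi)$ and the following property. If $v,\varphi\in\cH^\infty$ and at least one of them lies in $\Pi$, then
$$
R(\sQ_\varphi)v=\langle v,\varphi\rangle\,\xi_\Pi.
$$
\end{prop}

\begin{proof}
By \eqref{sob}, $R(h)v$ is a continuous function for every $h\in\cR$. For $x\in G(\A^S)$ the form $\ell(h):=W^\epsilon_{R(h)v}(x)$ is continuous on $\cR$ and satisfies the hypothesis of Lemma \ref{lem-k}. Hence, for $p\in P(E_S)$,
$$
W^\epsilon_{R(\sQ_\varphi)v}(px)=\epsilon_1\cdots\epsilon_{n-1}\,\beta(p)\,W_{R(\sq_\varphi)v}(x).
$$
Since $\W_x$ commutes with $\sq_\varphi$, Lemmas \ref{lem-Shintani} and \ref{lem-q} give
$$
W_{R(\sq_\varphi)v}(x)=W_{R(\sq_\varphi)R(\W_x)v}(1)=\langle R(\W_x)v,\varphi\rangle=\lambda_\Pi(\W_x)\langle v,\varphi\rangle.
$$
The last step uses that $R(\W_x)$ commutes with $\pr_\Pi$. Thus
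\begin{align} \label{coeffs}
W^\epsilon_{R(\sQ_\varphi)v}(px)=\epsilon_1\cdots\epsilon_{n-1}\,\beta(p)\,\lambda_\Pi(\W_x)\,\langle v,\varphi\rangle.
\end{align}

Choose a unit vector $\varphi_0\in\Pi\cap\cH^\infty$ and put $\xi_\Pi:=R(\sQ_{\varphi_0})\varphi_0\in\Pi^{K^S}$. By \eqref{coeffs}, the function $R(\sQ_\varphi)v-\langle v,\varphi\rangle\xi_\Pi$ satisfies the hypothesis of Lemma \ref{lem-unique}. It is therefore zero.

By \eqref{coeffs} again, the restriction of $W_{\xi_\Pi}$ to $P(E_S)$ is $\beta$. Convolving $\xi_\Pi$ with an approximate identity on $K_S$ that consists of $K_S$-finite functions, we obtain $K$-finite vectors in $\Pi^{K^S}$ that tend to $\xi_\Pi$ both in $L^2$ and locally uniformly. By \eqref{JS} their Whittaker functions form a Cauchy sequence for the $L^2$-norm on $U(E_S)\backslash P(E_S)$, and they tend to $\beta$ pointwise. So \eqref{JS} holds for $\xi_\Pi$, which gives its norm.
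\end{proof}

\begin{rem}
If $\varphi\in\Pi$, then $v$ is arbitrary in the proposition. So $R(\sQ_\varphi)$ annihilates the residual and continuous spectrum, although the proof makes no use of Eisenstein series.
\end{rem}

\section{The construction of $V_f$} \label{sec-V}

\subsection{The map $\cV$}

We call a bounded operator $A$ on $\cH$ \textbf{smoothing} if $|A|_d:=\|\Delta^dA\Delta^d\|$ is finite for every $d\geq0$. Such an operator maps $\cH^{-d}$ to $\cH^d$. For $f\in\cC$ the operators $R(f)$ and $\theta_\tau R(f)$ are smoothing, and $|R(f)|_d$ is a continuous seminorm in $f$. We say that $A_i\to A$ \textbf{boundedly} if $A_i\to A$ weakly and $\sup_i|A_i|_d<\infty$ for every $d$.

For $g\in G(\A)$ define a distribution vector $\Xi_g$ by
$$
\langle\Xi_g,\varphi\rangle:=\sQ_\varphi(g)\qquad(\varphi\in\cH^\infty).
$$
The continuity of $\varphi\mapsto\sQ_\varphi$, together with Taylor's formula, has the following consequence. Given $N$ there is a $d$ such that $g\mapsto\Xi_g$ is $N$ times continuously differentiable with values in $\cH^{-d}$, and
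\begin{align} \label{Xi}
\|Y\Xi_g\|_{-d}\ll\|g\|^{-N}
\end{align}
for all $Y$ of order at most $N$. For a smoothing operator $A$ and $g\in G(\A)^1$ we define
\begin{align} \label{V-def}
\cV(A)(g):=\frac1\kappa\int_{Z_+}\int_{G(\A)}\langle A\,\Xi_{xzg},\Xi_x\rangle\,dx\,dz.
\end{align}

\begin{prop} \label{prop-V}
The map $\cV$ has the following properties.
\begin{enumerate}
\item It takes values in $\cS$, and every seminorm of $\cV(A)$ is $O(|A|_d)$ for some $d$.
\item If $A_i\to A$ boundedly, then $\cV(A_i)\to\cV(A)$ in $\cS$.
\item For every cuspidal representation $\Pi$ one has $R(\cV(A))\,\pr_\Pi=r(\Pi)\,\pr_\Pi A\,\pr_\Pi$.
\item If $A=\pr_\Pi A\,\pr_\Pi$, then $R(\cV(A))=r(\Pi)A$ on all of $L^2([G])$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\Xi_g$ is right $K_0$-invariant in $g$, the function $\cV(A)$ is bi-$K_0$-invariant. By \eqref{Xi}, a given derivative in $g$ of the integrand in \eqref{V-def} is
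$$
\ll|A|_d\,\|xzg\|^{-N}\|x\|^{-2N}\leq|A|_d\,\|zg\|^{-N}\|x\|^{-N}
$$
for any $N$ and a suitable $d$. In view of \eqref{zg}, this proves (1).

In (2) the integrands converge pointwise, because $\cH$ is dense in $\cH^{-d}$ and the norms $|A_i|_d$ are bounded. By dominated convergence $\cV(A_i)\to\cV(A)$ pointwise. The sequence is bounded in $\cS$ by (1), so it converges in $\cS$.

For (3) and (4), suppose first that $A=\langle\,\cdot\,,\varphi_2\rangle\varphi_1$ with $\varphi_1,\varphi_2\in\cH^\infty$. The integrand in \eqref{V-def} is then $\sQ_{\varphi_2}(xzg)\overline{\sQ_{\varphi_1}(x)}$, and so
$$
R(\cV(A))=\kappa^{-1}R(\sQ_{\varphi_1})^*R(\sQ_{\varphi_2}).
$$
For $v,v'\in\Pi\cap\cH^\infty$, Proposition \ref{prop-rank} gives
$$
\langle R(\cV(A))v,v'\rangle=\kappa^{-1}\|\xi_\Pi\|^2\langle v,\varphi_2\rangle\langle\varphi_1,v'\rangle=r(\Pi)\langle Av,v'\rangle.
$$
If $\varphi_1,\varphi_2\in\Pi$, the same identity holds for all $v,v'\in\cH^\infty$. This proves (3) and (4) for smoothing operators of finite rank.

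In general, let $\pr_{\leq\Lambda}$ be the spectral projection of $\Delta$ for $[1,\Lambda]$. Then $\pr_{\leq\Lambda}A\,\pr_{\leq\Lambda}\to A$ boundedly. In case (4) these operators have finite rank. In case (3) each of them is a bounded limit of operators of finite rank, since $\Delta$ is bounded on the image of $\pr_{\leq\Lambda}$. We conclude using (2).
\end{proof}

\subsection{Proofs of Theorems \ref{thm-closed}, \ref{thm-PW} and \ref{thm-neutral}}

\begin{proof}[Proof of Theorem \ref{thm-closed}]
By Proposition \ref{prop-V}(3) we have
$$
\Pi(f_i)=r(\Pi)\,\pr_\Pi\,\theta_{\tau_i}\Pi(f_{i-1}).
$$
By multiplicity one \cite{Sha}, the space $\theta_\tau\Pi$ equals $\Pi$ if ${}^\tau\Pi\cong\Pi$, and is orthogonal to $\Pi$ otherwise. So $\Pi(f_k)=0$ unless every $\tau_i$ fixes $\Pi$. In that case $\Pi(f_k)=r(\Pi)^k\theta_{\tau_k\cdots\tau_1}\Pi(f_0)=r(\Pi)^k\Pi(f_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-PW}]
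We have $|A_\Pi|_d\leq\nu(\Pi)^{-2N}|A_\Pi|_{d+N}$ for all $N\geq0$. By \eqref{PW-cond} and Proposition \ref{prop-V}(1),
\begin{align} \label{rapid}
\textrm{every seminorm of }\cV(A_\Pi)\textrm{ is }O(\nu(\Pi)^{-N})\textrm{ for every }N.
\end{align}
The implied constant is a multiple of one of the suprema in \eqref{PW-cond}. By Lemma \ref{lem-RS} and \eqref{count}, the series
\begin{align} \label{h-series}
h:=\sum_\Pi r(\Pi)^{-1}\cV(A_\Pi)
\end{align}
converges absolutely in $\cS$, and depends continuously on the family. Proposition \ref{prop-V}(4) gives $R(h)=\sum_\Pi A_\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-neutral}]
For each $\Pi$ that is not invariant choose $\tau\in\Gamma$ with $\Pi':=\theta_\tau^{-1}\Pi\neq\Pi$. Put
$$
\HH_\Pi:=\HH_{\Pi,X}-{}^\tau\HH_{\Pi,X},
$$
where ${}^\tau h:=h\circ\tau^{-1}$. Then $\lambda_\Pi(\HH_\Pi)=\lambda_\Pi(\HH_{\Pi,X})-\lambda_{\Pi'}(\HH_{\Pi,X})$, and $C(\Pi')=C(\Pi)$. By Lemma \ref{lem-RS} and \eqref{cond} we can choose $X\ll\nu(\Pi)^B$ so that $|\lambda_\Pi(\HH_\Pi)|\geq1$. Define
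$$
f^\natural:=f-\sum_{\Pi\ \mathrm{not\ invariant}}\frac{\HH_\Pi*\cV(R(f)\pr_\Pi)}{\lambda_\Pi(\HH_\Pi)\,r(\Pi)}.
$$
By \eqref{H-norm} and \eqref{zg}, convolution with $\HH_\Pi$ increases a given seminorm of $\cS$ by at most a constant times a fixed power of $\nu(\Pi)$. So the series converges absolutely in $\cS$, by \eqref{rapid}, Lemma \ref{lem-RS} and \eqref{count}. Its $\Pi$th term acts on $L^2([G])$ as $R(f)\pr_\Pi$, which proves (1).

If $\Sigma$ is as in (2), then $C_c^\infty(G(\A^S)//K^S)$ acts on $\Sigma^{K^S}$ through a $\Gamma$-invariant character, or else $\Sigma^{K^S}=0$. In both cases $\Sigma(\HH_\Pi)=0$ for all $\Pi$. This proves (2).
\end{proof}

\subsection{The operators $D_X$}

Write $h^*(g):=\overline{h(g^{-1})}$. For $X\geq2$ define
\begin{align} \label{D-def}
D_X:=\sum_{\substack{m\geq0\\ \N m\leq X}}\left(\frac{\TT_m^**\TT_m}{\N m\,\log X}+X\sum_{\tau\in\Gamma}(\TT_m-{}^\tau\TT_m)^**(\TT_m-{}^\tau\TT_m)\right).
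\end{align}
The exponential $e^{-tD_X}$ is taken in the Banach algebra $L^1(G(\A^S)//K^S)$. The first term of \eqref{D-def} is a Rankin--Selberg average, in the spirit of the limiting trace formulas of \cite{G1}.

\begin{lem} \label{lem-D}
Let $t>0$. The operators $R(e^{-tD_X})$ on $\cH$ are contractions. As $X\to\infty$ they converge strongly to
$$
\sum_{\Pi\ \mathrm{invariant}}e^{-t\,r(\Pi)}\pr_\Pi.
$$
\end{lem}

\begin{proof}
The first assertion holds because $R(D_X)\geq0$. By Langlands' spectral decomposition \cite{MW}, $\cH$ is a direct integral of spaces on each of which $C_c^\infty(G(\A^S)//K^S)$ acts by a character $\lambda$. By dominated convergence it suffices to show that $\lambda(D_X)\to r(\Pi)$ on an invariant cuspidal representation $\Pi$, and that $\lambda(D_X)\to\infty$ in all other cases.

Put $a_m:=|\lambda(\TT_m)|^2$. We use Karamata's Tauberian theorem in the following form. If $\sum_{m\geq0}a_m\N m^{-s}$ converges for $s>s_0$ and is asymptotic to $c_0(s-s_0)^{-k}$ as $s\to s_0^+$, then
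\begin{align} \label{Kar}
\sum_{\N m\leq X}a_m\N m^{-s_0}\sim\frac{c_0}{k!}(\log X)^k.
\end{align}

Suppose that $\lambda=\lambda_\Pi$ with $\Pi$ cuspidal. By \eqref{Cauchy} and \eqref{Kar}, the contribution of the first term of \eqref{D-def} tends to $r(\Pi)$. If $\Pi$ is invariant, the second term contributes $0$. If not, then strong multiplicity one \cite{JS} provides $m\geq0$ and $\tau$ with $\lambda(\TT_m)\neq\lambda({}^\tau\TT_m)$. The contribution of the second term then tends to infinity.

On the rest of the spectrum, $\lambda$ is the character attached to a representation induced from
$$
\sigma_1|\det|^{-\mu_1}\otimes\dots\otimes\sigma_l|\det|^{-\mu_l}.
$$
Here $l\geq2$, each $\sigma_i$ is a unitary cuspidal automorphic representation of some $\GL_{n_i}(\A)$, and the $\mu_i$ are real numbers with $\sum_in_i\mu_i=0$. Cauchy's identity gives
$$
\sum_{m\geq0}a_m\N m^{-s}=\prod_{i,j}L^S(s-\mu_i-\mu_j,\sigma_i\times\sigma_j^\vee).
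$$
Put $\mu:=\max_i\mu_i\geq0$ and $s_0:=1+2\mu$. By the facts recalled in \S\ref{ssec-RS}, the series converges for $s>s_0$ and no factor vanishes at $s_0$. So there is a pole at $s_0$ of order $k\geq\#\{i:\mu_i=\mu\}$.

If $\mu=0$, then all $\mu_i$ vanish and $k\geq2$. Thus $\lambda(D_X)\gg\log X$ for large $X$, by \eqref{Kar}. If $\mu>0$, then \eqref{Kar} gives
$$
\sum_{\N m\leq X}\frac{a_m}{\N m}\geq X^{\mu}\sum_{\sqrt X<\N m\leq X}a_m\N m^{-s_0}\gg X^{\mu}
$$
for large $X$. The constants here may depend on $\lambda$. In both cases $\lambda(D_X)\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

The contractions $R(e^{-tD_X})$ commute with $\Delta$, so $|R(f*e^{-tD_X})|_d\leq|R(f)|_d$ for all $d$. By Lemma \ref{lem-D} and Proposition \ref{prop-V}, for each $t>0$ we have
$$
\lim_{X\to\infty}\cV\big(R(f*e^{-tD_X})\big)=\sum_{\Pi\ \mathrm{invariant}}e^{-t\,r(\Pi)}\,\cV(R(f)\pr_\Pi)
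$$
in $\cS$. Integrating over $t$ term by term gives
$$
V_f=\sum_{\Pi\ \mathrm{invariant}}r(\Pi)^{-1}\,\cV(R(f)\pr_\Pi).
$$
This is the series \eqref{h-series} for the family that equals $\Pi(f)$ at invariant $\Pi$ and $0$ elsewhere. Its absolute convergence justifies the integration. The proof of Theorem \ref{thm-PW} now gives both \eqref{op-id} and the continuity of $f\mapsto V_f$.

It remains to prove \eqref{ntf}. Choose an orthonormal basis $(\varphi_i)$ of $\pr_\Gamma\cH$ such that each $\varphi_i$ lies in some $\Pi$ and $\Delta\varphi_i=\nu_i\varphi_i$. We have $\sup|\varphi_i|\ll\nu_i^B$ and $\sum_i\nu_i^{-B}<\infty$. Also $\langle R(f)\varphi_j,\varphi_i\rangle\ll(\nu_i\nu_j)^{-N}$ for every $N$. Therefore the left side of \eqref{ntf} converges absolutely, and \eqref{op-id} gives
$$
\sum_{\gamma\in G(E)}V_f(x^{-1}\gamma y)=\sum_{i,j}\langle R(f)\varphi_j,\varphi_i\rangle\,\varphi_i(x)\overline{\varphi_j(y)}.
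$$
The right side converges absolutely and uniformly. Both sides are continuous, so the identity holds for all $x$ and $y$.

It follows that the truncated integral in Theorem \ref{thm-tf}, with $h=V_f$, tends to the left side of \eqref{ntf} along every ray in the open positive chamber. The polynomial $J^T(V_f)$ has the same finite limit along these rays, so it is constant. Evaluating it at $T_0$ gives \eqref{ntf}. The right side converges absolutely because $V_f\in\cC$. \qed

\section{Complements} \label{sec-compl}

\subsection{Division algebras}

Let $D$ be a central simple algebra of degree $n$ over $F$ such that $D\otimes_FE$ is a division algebra, and let $G'$ be the unit group of $D\otimes_FE$. For $n=2$ these are the algebras considered in \cite{G3}. Fix a compact open subgroup $K_0\leq G'(\A^\infty)$, and define $R$, $\cC$ and $\pr_\Gamma$ for $G'$ as before, now using all automorphic representations. There are no Whittaker functions here, and our construction is less explicit.

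\begin{thm} \label{thm-div}
For every $f\in\cC$ there is an $h\in\cC$ with $R(h)=R(f)\pr_\Gamma$. Consequently
$$
\sum_{\Pi\ \mathrm{invariant}}\tr\Pi(f)=\sum_{\gamma/\sim}\mathrm{meas}\big(G'_\gamma(E)\backslash G'_\gamma(\A)^1\big)\int_{G'_\gamma(\A)\backslash G'(\A)}h(x^{-1}\gamma x)\,dx,
$$
where $\gamma$ runs over the conjugacy classes of $G'(E)$. Both sums converge absolutely.
\end{thm}

\begin{proof}
The second assertion follows from the first and Selberg's formula for a compact quotient, which holds on $\cC$ by \cite{FL}. For the first we use the near orthogonality of Hecke eigenvalues, as in the large sieve of \cite{DK}.

Enlarge $S$ so that $(G',K_0)$ can be identified with $(G,K^S)$ outside $S$. Define $\Delta$ using an orthonormal basis adapted to a Cartan decomposition. It is then a combination of the Casimir elements of the group and of a maximal compact subgroup $K'_\infty$. Let $i=(\Pi_i,\rho_i)$ run over the pairs formed by an automorphic representation and a $K'_\infty$-type occurring in its $K_0$-fixed vectors. On the corresponding finite-dimensional space $\cH_i$ the operator $\Delta$ is a scalar $\nu_i$. By compactness, $\sum_i\nu_i^{-B}\dim\cH_i<\infty$.

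By the Jacquet--Langlands correspondence and multiplicity one \cite{BR}, together with \cite{MW2}, each $\Pi$ corresponds to a Speh representation built from a cuspidal representation $\sigma_\Pi$. Distinct $\Pi$ give distinct $\sigma_\Pi$. The correspondence preserves infinitesimal characters, and at each finite place it takes the representations with $K_0$-fixed vectors into finitely many inertial classes. Hence $C(\sigma_{\Pi_i})\ll\nu_i^B$.

Define $\HH_{\Pi,X}$ as in \S\ref{ssec-RS}. The bounds \eqref{H-norm} and \eqref{H-lower} still hold. For $\Pi'\neq\Pi$ the series in \eqref{Cauchy} is a product of shifts of the entire function $L^S(s,\sigma_{\Pi'}\times\sigma_\Pi^\vee)$. Moving the contour far to the left and using \eqref{convex}, we find a constant $B_0$ such that
\begin{align} \label{near-orth}
\lambda_{\Pi_j}(\HH_{\Pi_i,X})\ll(\nu_i\nu_j)^{B_0(N+1)}X^{-N}\qquad(\Pi_j\neq\Pi_i)
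\end{align}
for all large $N$.

For a measure $\mu$ on $G'(\A)^1$ put $[\mu]_N:=\int\|\Ad\,g_\infty\|^Nd|\mu|(g)$. Let $p_t$ be the convolution kernel of $e^{-t\Delta}$. The Gaussian bounds for $p_t$ \cite{Ro} give $[p_t]_N\ll1$ for $0<t\leq1$. Let $\chi_i$ be the idempotent measure on $K'_\infty$ attached to $\rho_i$; its total variation is at most $(\dim\rho_i)^2$. For a large constant $\Lambda$ put
$$
\Lambda_i:=\Lambda\nu_i^2,\qquad\HH_i:=\HH_{\Pi_i,\Lambda_i^{2B_0+1}},\qquad\mu_i:=\frac{\exp(1)}{\lambda_{\Pi_i}(\HH_i)}\,\HH_i*\chi_i*p_{1/\nu_i}.
$$
Then $[\mu_i]_N\ll\Lambda_i^B$. The measure $\mu_i$ acts on $\cH_j$ by a scalar $\mathbf{1}_{i=j}+a_{ij}$, where $a_{ij}=0$ if $\Pi_i=\Pi_j$. We claim that
$$
a_{ij}\ll\max(\Lambda_i,\nu_j)^{-N}
$$
for every $N$, uniformly in $\Lambda$. If $\nu_j\leq\Lambda_i$, this follows from \eqref{near-orth}. If $\nu_j>\Lambda_i$, then $a_{ij}\ll\Lambda_i^Be^{-\nu_j/\nu_i}\leq\nu_j^Be^{-\sqrt{\nu_j}}$. This proves the claim.

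Fix $\Lambda$ so large that the matrix $a=(a_{ij})$ has norm less than $1$ on $\ell^2$. Let $b:=(1+a)^{-1}$. Since $b-1=-a+aba$, the entries of $b-1$ are $O((\nu_i\nu_j)^{-N})$ for every $N$. Thus $\mu'_i:=\sum_jb_{ij}\mu_j$ satisfies $[\mu'_i]_N\ll\nu_i^B$, and it acts on the $K_0$-fixed vectors as the projection onto $\cH_i$.

Finally, choose integers $k_i\geq0$ that tend to infinity so slowly that every seminorm of $\Delta^{k_i}*f$ is $O(\nu_i)$. Every seminorm of $\mu*f'$ in $\cC$ is bounded by some $[\mu]_N$ times a seminorm of $f'$. Therefore
$$
h:=\sum_{i:\ \Pi_i\ \mathrm{invariant}}\nu_i^{-k_i}\,\mu'_i*\Delta^{k_i}*f
$$
converges in $\cC$, and $R(h)=R(f)\pr_\Gamma$.
\end{proof}

\subsection{Compact support}

We return to $G=\GL_n$.

\begin{prop} \label{prop-compact}
Let $f\in C_c^\infty(G(\A)^1//K)$ have nonzero integral. Assume that $\Pi(f)\neq0$ for some invariant cuspidal representation $\Pi$ with trivial central character. Then no $f'\in C_c^\infty(G(\A)^1)$ satisfies $R(f')=R(f)\pr_\Gamma$.
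\end{prop}

\noindent The assumptions are met, for example, when $n=2$, $F=\QQ$, $E$ is quadratic, $\Pi$ is the base change of a Maass cusp form of level one, and $f$ is a nonnegative bump function supported near $K$.

\begin{proof}
Suppose that $f'$ exists. By averaging we may assume that it is bi-$K$-invariant. Push $f$ and $f'$ forward to $\PGL_n(\A)$, keeping the notation. Then $f'\neq0$, because it acts nontrivially on $\Pi$. Also $f-f'\neq0$, because it acts nontrivially on the constants. The spherical Hecke algebra has no zero divisors, so $h:=f'*(f-f')\neq0$. But $R(h)=0$, so the automorphic kernel of $h$ vanishes.

Choose $g^\infty\in\PGL_n(\A^\infty)$ such that $h(\,\cdot\,g^\infty)$ is nonzero on $\PGL_n(E_\infty)$. For $x,y\in\PGL_n(E_\infty)$ put $h_\gamma(x,y):=h(x^{-1}\gamma yg^\infty)$. Then
\begin{align} \label{ker-zero}
\sum_{\gamma\in\PGL_n(E)}h_\gamma=0,
\end{align}
and the sum is locally finite.

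We use analytic wave front sets \cite[\S\S8.4--8.5]{Ho}, trivializing cotangent bundles by right invariant vector fields. The function $h(\,\cdot\,g^\infty)$ is nonzero and compactly supported, hence not analytic. Let $(g_0,\zeta)$ lie in its analytic wave front set, and put $\zeta_x:=\zeta\circ\Ad\,x^{-1}$. Pulling back by the submersion $(x,y)\mapsto x^{-1}y$, we see that for every $x$ the covector $(-\zeta_x,\zeta_x)$ at $(x,xg_0)$ lies in the analytic wave front set of $h_1$.

By \eqref{ker-zero}, this covector lies in the analytic wave front set of $h_\gamma$ for some $\gamma\neq1$. The function $h_\gamma$ depends only on $x^{-1}\gamma_\infty y$, so this forces $\zeta_x\circ\Ad\,\gamma=\zeta_x$.

As $x$ runs over the identity component of $\PGL_n(E_\infty)$, the span of the $\zeta_x$ contains the dual of a simple factor of the Lie algebra. Every $\gamma\neq1$ acts nontrivially on every simple factor. So for each $\gamma\neq1$ the condition $\zeta_x\circ\Ad\,\gamma=\zeta_x$ defines a proper analytic subset of the identity component. Countably many such subsets cannot cover it, and we have a contradiction.
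\end{proof}

\end{document}
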